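\documentclass{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\roman*.}

\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\kb}{{\bar k}}
\newcommand{\Gm}{\widehat{\mathbb G}_m}
\newcommand{\What}{\widehat W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
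\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Deligne's theorem without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cohomology of a complex of commutative formal Lie groups is killed by an explicit and optimal power of $p$ whenever the corresponding Cartier module of the special fiber has finite length. By the same method, finite kernels and stabilizers in smooth commutative group schemes are killed by the order of their fibers, whether or not they are flat. As an application, Grothendieck's algebraization criterion $H^2(X,\cO_X)=0$ can be weakened in characteristic $p$ to the condition that $H^2(X,W\cO_X)$ have finite length.
\end{abstract}

\maketitle

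\section{Introduction}

Let $R$ be a complete noetherian local ring with maximal ideal $\m$ and residue field $k$ of characteristic $p>0$, and let $K^\bullet$ be a complex of commutative formal Lie groups over $R$. In this paper we bound the exponent of the cohomology of $K^\bullet$ in terms of the special fiber alone.

The model for such a bound is Deligne's theorem that a finite locally free commutative group scheme is killed by its order \cite[\S1]{TO70}. It applies when $K^\bullet$ is a single isogeny. Over a $p$-nilpotent ring, Kothari and Mundinger \cite{KM26} identify connected finite locally free commutative group schemes with these two-term complexes, viewed in the derived category of the Cartier ring. They also show that any derived $V$-complete complex which is perfect modulo $V$ comes from a bounded complex of formal Lie groups. Longer complexes arise in geometry, for instance from Witt vector cohomology. Their cohomology is in general neither flat nor representable, so Deligne's theorem does not apply to it.

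To state the results, write $M(K)$ for the $p$-typical Cartier module of a formal Lie group $K$, and fix an algebraic closure $\kb$ of $k$.

\begin{definition}\label{def: lengths}
The \emph{$j$th torsion length} of $K^\bullet$ is the length $\ell_j$ over $W(\kb)$ of the $V$-power torsion submodule of $H^j(M(K^\bullet_\kb))$.
\end{definition}

The number $\ell_j$ is always finite, and $p^{\ell_j}$ is the inseparable degree of $K^{j-1}_\kb$ over its image in $K^j_\kb$ (Lemma \ref{lem: factorization}).

\begin{theoremalpha}\label{thm: A}
Suppose that $H^i(M(K^\bullet_\kb))$ has finite length. Then $p^{\ell_i+\ell_{i+1}}$ kills
\begin{enumerate}
\item $H^i(K^\bullet(\m))$, and $H^i(K^\bullet(N))$ for every nilpotent $R$-algebra $N$;
\item $H^i(\Lie(K^\bullet)\otimes_R J)$ for every $R$-module $J$;
\item $H^i(M(K^\bullet))$.
\end{enumerate}
For every pair of values $(\ell_i,\ell_{i+1})$ there is an example in which $H^i(K^\bullet(\m))$ has exponent exactly $p^{\ell_i+\ell_{i+1}}$.
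\end{theoremalpha}

When there is no incoming differential, the argument does not need a group structure on the target, and it gives the following form of Deligne's theorem.

\begin{theoremalpha}\label{thm: B}
Let $T$ be a locally noetherian scheme, and let $K$ be a commutative $T$-group scheme which is smooth or finite locally free. Let $Z\subseteq K$ be the stabilizer of a section for an action of $K$ on an algebraic space over $T$; for example, $Z$ may be the kernel of a homomorphism from $K$ to any $T$-group scheme. If every fiber of $Z$ is finite of order dividing $n$, then $Z$ is killed by $n$.
\end{theoremalpha}

Neither $Z$ nor the space acted upon is assumed to be flat. Our geometric application of Theorem \ref{thm: A} places no restriction on the singularities of the fibers or of the base.

\begin{theoremalpha}\label{thm: C}
Let $\fX$ be a proper flat $\m$-adic formal scheme over $R$ with special fiber $X$. Let $\ell_j$ be the length of the $V$-power torsion submodule of $H^j(X_\kb,W\cO)$, which is finite. Suppose that $H^i(X_\kb,W\cO)$ has finite length, and set $n=p^{\ell_i+\ell_{i+1}}$.
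\begin{enumerate}
\item The groups $H^i(\fX,1+\m\cO_\fX)$ and $H^i(\fX,\cO_\fX)$ are killed by $n$.
\item If $i=2$, then $L^{\otimes n}$ extends to $\fX$ for every line bundle $L$ on $X$. If moreover $X$ is projective, then $\fX$ is the completion of a projective $R$-scheme.
\end{enumerate}
\end{theoremalpha}

Deligne's argument sums over the points of a finite flat group scheme and observes that the sum is unchanged by translation. One cannot sum over a group scheme that is not flat. For Theorem \ref{thm: B} we discard some of the equations of $Z$. This produces a finite flat scheme which need not be a subgroup, but which has the right degree and is still stable under translation. For Theorem \ref{thm: A}, translation is defined only up to coboundaries, and we replace it by a finite flat correspondence of degree $p^{\ell_i}$ on a finite flat scheme of degree $p^{\ell_{i+1}}$.

\begin{remark}
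Over a fixed noetherian base, it is elementary that some positive integer kills the group $Z$ of Theorem \ref{thm: B}. The usual estimates, such as Drinfeld's rigidity lemma \cite[\S1.1]{Kat81}, grow with the order of nilpotence in the base. Similarly, the exponent in the lifting theorem of Berthelot and Ogus for line bundles on smooth families \cite[Theorem 3.8]{BO83} depends on the ramification. The exponents above do not depend on the base.

The groups in Theorem \ref{thm: C} were introduced by Artin and Mazur \cite{AM77}. Over a field, their fppf sheafifications and the relation with torsion in Witt vector cohomology are studied in \cite{Ray79,BO26,Yan26}. Liedtke proved that squares of line bundles extend to all deformations of an Enriques surface \cite{Lie15}; see Example \ref{ex: surfaces}.
\end{remark}

\begin{remark}
The method has two limitations. We do not know whether an arbitrary finite commutative group scheme, not given as a stabilizer, is killed by the order of its fibers. We also use commutativity throughout, and so we do not address Grothendieck's question on the exponent of noncommutative finite flat group schemes, for which see \cite{Sch01,Tor25}.
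\end{remark}

The paper is organized as follows. In \S\ref{sec: prelim} we construct traces and describe homomorphisms of formal Lie groups over a field. In \S\ref{sec: annihilation} we prove Theorems \ref{thm: B} and \ref{thm: A}, in that order. In \S\ref{sec: geometry} we replace \v Cech complexes by complexes of formal Lie groups and deduce Theorem \ref{thm: C}.

\subsection*{Conventions}

Complete local rings are noetherian, and homomorphisms between them are local. Formal Lie groups are commutative and finite-dimensional. We choose coordinates on them, so that $K(\m_S)=\m_S^{\dim K}$ as a set for a complete local ring $S$. Sums of points are always taken in the formal group law.

A \emph{formal group} is an exact functor from nilpotent algebras to abelian groups which commutes with direct sums, as in \cite{Zin84}. Its Lie algebra is a flat module, possibly of infinite rank. We write $\What$ for the formal Witt group and $\E_R=\End(\What)^{\mathrm{op}}$ for the Cartier ring. An $\E_R$-module is \emph{$V$-reduced} if $V$ is injective on it and it is $V$-adically complete. By \cite[Theorem 4.23]{Zin84}, the functor $M=\Hom(\What,-)$ identifies formal groups over a $\Z_{(p)}$-algebra with $V$-reduced modules which are flat modulo $V$, and $M(K)/VM(K)=\Lie K$.

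\section{Formal Lie groups and traces}\label{sec: prelim}

This section collects the two ingredients of the proofs: summation over a finite flat scheme, and a choice of equations on the special fiber.

\subsection{Traces}

Let $S$ be a complete local ring with residue field $\kappa$ of any characteristic.

\begin{definition}
A \emph{local cover of $S$ of degree $n$} is a local $S$-algebra with residue field $\kappa$ which is free of rank $n$ as an $S$-module.
\end{definition}

Tensor products and composites of local covers are local covers.

\begin{lemma}\label{lem: flat}
Let $f_1,\dots,f_r$ lie in the maximal ideal of $S[[x_1,\dots,x_r]]$. If $\kappa[[x]]/(f_1,\dots,f_r)$ has finite dimension $n$ over $\kappa$, then $S[[x]]/(f_1,\dots,f_r)$ is a local cover of $S$ of degree $n$.
\end{lemma}

\begin{proof}
The reductions of the $f_j$ form a system of parameters of $\kappa[[x]]$, and hence a regular sequence. The quotient is therefore flat over $S$ by \cite[Corollary to Theorem 22.5]{Mat86}. It is finite over $S$ by \cite[Theorem 8.4]{Mat86}.
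\end{proof}

The next construction is due to Deligne \cite[Exp.~XVII, \S6.3]{SGA4}. We prove the properties that we need.

\begin{proposition}\label{prop: trace}
For each formal Lie group $K$ over $S$ and each local cover $C$ of $S$ there is a homomorphism
\[
\Tr_C\colon K(\m_C)\to K(\m_S),
\]
functorial in $K$, with the following properties.
\begin{enumerate}
\item If $C$ has degree $n$ and $z\in K(\m_S)$, then $\Tr_C(z)=nz$.
\item If an $S$-algebra map $\phi\colon C\to D$ makes $D$ a local cover of $C$ of degree $m$, then
\[
\Tr_D(\phi(y))=m\Tr_C(y)\qquad\text{for all }y\in K(\m_C).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\ge1$ let $\Gamma^rC\subseteq C^{\otimes r}$ be the subalgebra of symmetric tensors. It is a local cover of $S$. If $e_1,\dots,e_n$ is a basis of $C$ and $c=\sum t_je_j\in C[t_1,\dots,t_n]$, then the coefficients of $c^{\otimes r}$ form a basis of $\Gamma^rC$.

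The image of the antisymmetrizer on $C^{\otimes n}$ is a free module of rank one, isomorphic to $\bigwedge^nC$. Multiplication by a symmetric tensor commutes with the antisymmetrizer, so it acts on this image by a scalar. This defines an $S$-algebra map
\[
\nu_C\colon\Gamma^nC\to S,\qquad \nu_C(c^{\otimes n})=\Nm_{C/S}(c).
\]

Given $y\in K(\m_C)$, let $y_1,\dots,y_n\in K(\m_{C^{\otimes n}})$ be its images under the $n$ inclusions of $C$. Since $K$ is commutative, the coordinates of $y_1+\dots+y_n$ are symmetric tensors. Set
\[
\Tr_C(y)=\nu_C(y_1+\dots+y_n).
\]
This is additive in $y$ and functorial in $K$, and it satisfies i.

For ii, consider the two maps
\[
\Gamma^{nm}C\xrightarrow{\ \phi\ }\Gamma^{nm}D\xrightarrow{\ \nu_D\ }S
\qquad\text{and}\qquad
\Gamma^{nm}C\subseteq(\Gamma^nC)^{\otimes m}\xrightarrow{\ \nu_C^{\otimes m}\ }S.
\]
They send $c^{\otimes nm}$ to $\Nm_{D/S}(\phi(c))$ and $\Nm_{C/S}(c)^m$, respectively. These elements agree by transitivity of the norm, so the two maps agree. Applied to $y_1+\dots+y_{nm}$, the first map gives $\Tr_D(\phi(y))$ and the second gives $m\Tr_C(y)$.
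\end{proof}

The case $m=1$ of ii says that $\Tr_C$ is invariant under $S$-algebra automorphisms of $C$.

\subsection{Homomorphisms over an algebraically closed field}

In this subsection all formal Lie groups are over $\kb$. The following factorization is standard.

\begin{lemma}\label{lem: factorization}
Let $d\colon K\to L$ be a homomorphism of formal Lie groups. The $V$-power torsion submodule of $\coker M(d)$ has finite length $\ell$, and $d$ factors as
\[
K\xrightarrow{\ q\ }Q\xrightarrow{\ \iota\ }B\subseteq L.
\]
Here $q$ is formally smooth with kernel a formal Lie subgroup $A$, the map $\iota$ is an isogeny of degree $p^\ell$, and $B$ is a formal Lie subgroup. Moreover
\[
M(A)=\ker M(d),\qquad M(B)=\{x\in M(L)\mid V^rx\in\im M(d)\text{ for some }r\}.
\]
\end{lemma}

\begin{proof}
The skew power series ring $\Lambda=W(\kb)_\sigma[[V]]$ is left noetherian, and finitely generated $\Lambda$-modules are $V$-adically complete. The modules $M(K)$ and $M(L)$ are finitely generated over $\Lambda$. Consequently, any $F$-stable subquotient $M'$ of one of them on which $V$ is injective is a $V$-reduced Cartier module. The quotient $M'/VM'$ is finitely generated over $W(\kb)$ and is killed by $p=VF$. Thus $M'$ is the Cartier module of a formal Lie group.

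This defines $A$ and $B$ by the displayed formulas, and defines $Q$ by $M(Q)=\im M(d)$. Since $V$ is injective on $M(Q)$ and on $M(L)/M(B)$, reduction modulo $V$ shows that $0\to\Lie A\to\Lie K\to\Lie Q\to0$ is exact and that $\Lie B\to\Lie L$ is injective. This proves the assertions about $q$ and $B$.

The torsion submodule of $\coker M(d)$ is $M(B)/M(Q)$. It is finitely generated, so it is killed by some $V^r$, and hence by $p^r$. It therefore has finite length. The kernel and cokernel of $V$ on it then have equal length, so $\dim Q=\dim B$. The inclusion $V^rM(B)\subseteq M(Q)$ shows that the $r$th Frobenius of $Q$ factors through $\iota$, so $\iota$ is an isogeny. Finally, $M(B)/M(Q)$ is the covariant Dieudonn\'e module of $\ker\iota$ (see \cite[Proposition 3.2.2 and Corollary 4.3.3]{KM26}). Hence $\ker\iota$ has order $p^\ell$.
\end{proof}

If $A\subseteq K$ is a formal Lie subgroup, then some subset of the coordinates of $K$ restricts to a system of coordinates on $A$. Indeed, it suffices to choose a subset whose differentials form a basis of $(\Lie A)^\vee$. We call such a subset \emph{adapted to $A$}.

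\begin{lemma}\label{lem: slice}
In the situation of Lemma \ref{lem: factorization}, let $\alpha$ be a set of coordinates of $K$ adapted to $A$, and let $\beta$ be a set of coordinates of $L$ adapted to $B$. Then:
\begin{enumerate}
\item the equations $\beta(dy)=0$ define $\ker d$, and so do the equations $\beta(-dy)=0$;
\item the system $\alpha(y)=0$, $\beta(dy)=0$ consists of $\dim K$ equations and defines a subscheme of $K$ of length $p^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $d$ and $-d$ factor through $B$, and $\beta$ defines the origin of $B$. This gives i. The number of equations in ii is $\dim A+\dim B=\dim A+\dim Q=\dim K$. The map
\[
(\alpha,q)\colon K\to\widehat{\mathbb A}^{\dim A}\times Q
\]
is bijective on tangent spaces, so it is an isomorphism of formal schemes. It identifies the subscheme in ii with $\{0\}\times\ker\iota$.
\end{proof}

For a complex $K^\bullet$ over $\kb$, let $A^j\subseteq K^j$ and $B^{j+1}\subseteq K^{j+1}$ be the subgroups that Lemma \ref{lem: factorization} attaches to $d\colon K^j\to K^{j+1}$.

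\begin{lemma}\label{lem: finite length}
We have $B^j\subseteq A^j$, with equality if and only if $H^j(M(K^\bullet))$ has finite length. The integer $\ell$ attached to $K^{j-1}\to K^j$ is the torsion length $\ell_j$.
\end{lemma}

\begin{proof}
Since $V$ is injective on $M(K^{j+1})$ and $d^2=0$, we have $M(B^j)\subseteq M(A^j)$. There is an exact sequence
\[
0\to M(B^j)/dM(K^{j-1})\to H^j(M(K^\bullet))\to M(A^j)/M(B^j)\to0.
\]
The first term is $V$-power torsion of length $\ell$. The last term is $V$-reduced, so it has no $V$-torsion and has finite length only if it is zero.
\end{proof}

\section{Annihilation of cohomology}\label{sec: annihilation}

We treat stabilizers first, since the main idea is already visible there.

\subsection{Stabilizers}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Let $K$ act on the algebraic space $X$, and let $Z$ be the stabilizer of $x\in X(T)$.

Suppose first that $K$ is finite locally free. It is a closed subgroup of a smooth commutative group scheme $K'$ by \cite[Proposition 2.2.1]{Beg80}. The quotient $X'=(K'\times_TX)/K$ by the free antidiagonal action is an algebraic space \cite[Tag 06PH]{Stacks}. The group $K'$ acts on $X'$, and the stabilizer of the class of $(0,x)$ is $Z$. So we may assume that $K$ is smooth.

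The scheme $Z$ is locally of finite type over $T$. The vanishing of $[n]\colon Z\to K$ can therefore be tested on points with values in artinian local rings $S$. After a flat local extension, we may assume that the residue field $\kappa$ of $S$ is algebraically closed. Base change to $S$ and fix $z\in Z(S)$. Let $n_0$ be the order of the identity component $Z^0_\kappa$, and let $n_1=\#Z(\kappa)$, so that $n_0n_1$ divides $n$. Replacing $z$ by $n_1z$, we may assume that $z\in\widehat K(\m_S)$, where $\widehat K=\Spf S[[y_1,\dots,y_r]]$ is the completion of $K$ along the zero section. We must show that $n_0z=0$.

Choose an \'etale map $U\to X$ with $U$ affine and a lift $\tilde x\in U(S)$ of $x$. The orbit map $\widehat K\to X$ lifts uniquely to a map $o\colon\widehat K\to U$ with $o(0)=\tilde x$, and $o^{-1}(\tilde x)$ is the completion of $Z$ along the zero section. The maps $y\mapsto o(y+z)$ and $o$ lift the same map to $X$ and agree at the closed point, so they are equal. Pulling back the ideal of $\tilde x$, we find that the ideal of $Z$ in $S[[y]]$ is generated by a set $\Sigma$ of functions invariant under translation by $z$.

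The finite group scheme $Z^0_\kappa$ is a complete intersection \cite[\S11.4 and \S14.4]{Wat79}, so its ideal in $\kappa[[y]]$ is generated by $r$ elements. By Nakayama's lemma, it is generated by the reductions of some $f_1,\dots,f_r\in\Sigma$. By Lemma \ref{lem: flat},
\[
C=S[[y]]/(f_1,\dots,f_r)
\]
is a local cover of degree $n_0$. The $f_j$ are invariant, so translation by $z$ induces an automorphism of $C$. Applying Proposition \ref{prop: trace} to the tautological point $y\in\widehat K(\m_C)$ gives
\[
\Tr_C(y)=\Tr_C(y+z)=\Tr_C(y)+n_0z.
\]
Hence $n_0z=0$.
\end{proof}

\subsection{Complexes of formal Lie groups}

We return to the ring $R$ and the complex $K^\bullet$ of the introduction. Assume that $H^i(M(K^\bullet_\kb))$ has finite length, and set $n=p^{\ell_i+\ell_{i+1}}$.

\begin{proposition}\label{prop: main}
Let $S$ be a complete local $R$-algebra, and let $z\in K^i(\m_S)$ satisfy $dz=0$. Then $nz=ds$ for some $s\in K^{i-1}(\m_S)$.
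\end{proposition}

\begin{proof}
Let $A^j$ and $B^j$ be the subgroups attached to $K^\bullet_\kb$. By Lemma \ref{lem: finite length}, $A^i=B^i$. Among the coordinates over $R$ of $K^{i-1}$, $K^i$ and $K^{i+1}$, choose subsets
\[
\gamma\text{ adapted to }A^{i-1},\qquad
\alpha\text{ adapted to }A^i=B^i,\qquad
\beta\text{ adapted to }B^{i+1}.
\]
The systems of equations in Lemma \ref{lem: slice} are then defined over $k$. Lengths and equalities of ideals are unaffected by field extension, so the conclusions of that lemma hold over the residue field $\kappa$ of $S$.

Let $y,y'$ denote variable points of $K^i$, and let $u$ denote a variable point of $K^{i-1}$. By Lemma \ref{lem: slice} for $K^i\to K^{i+1}$ and Lemma \ref{lem: flat},
\[
C=S[[y]]/(\alpha(y),\,\beta(dy))
\]
is a local cover of $S$ of degree $p^{\ell_{i+1}}$. Let $D$ be the quotient of $S[[y,y',u]]$ defined by the equations
\[
y'=y+z+du,\qquad \gamma(u)=0,\qquad \alpha(y)=\alpha(y')=0,\qquad \beta(dy)=\beta(dy')=0.
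\]
There are two maps $\phi,\phi'\colon C\to D$, sending the tautological point to $y$ and to $y'$. We claim that each makes $D$ a local cover of $C$ of degree $p^{\ell_i}$.

Since $dz=0$ and $d^2=0$, the first equation implies $dy=dy'$. Either of the two conditions on $\beta$ therefore implies the other. Eliminating $y'$ presents $D$ as a $C$-algebra via $\phi$, and eliminating $y$ presents it as a $C$-algebra via $\phi'$:
\[
D\cong C[[u]]/\bigl(\gamma(u),\,\alpha(y+z+du)\bigr),
\qquad
D\cong C[[u]]/\bigl(\gamma(u),\,\alpha(y'-z-du)\bigr).
\]
Modulo the maximal ideal of $C$ these become
\[
\kappa[[u]]/(\gamma(u),\,\alpha(du))
\qquad\text{and}\qquad
\kappa[[u]]/(\gamma(u),\,\alpha(-du)).
\]
Now apply Lemma \ref{lem: slice} to $K^{i-1}\to K^i$, using that $\alpha$ is adapted to $B^i$. Each of these rings is defined by $\dim K^{i-1}$ equations and has length $p^{\ell_i}$. The claim follows from Lemma \ref{lem: flat}.

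In particular, $D$ is a local cover of $S$ of degree $n$. Proposition \ref{prop: trace}, applied to $\phi$ and to $\phi'$, gives
\[
\Tr_D(y)=p^{\ell_i}\Tr_C(y)=\Tr_D(y').
\]
Taking the trace of the equation $y'=y+z+du$, we obtain
\[
0=nz+d\Tr_D(u).
\]
So $s=-\Tr_D(u)$ has the required property.
\end{proof}

\begin{corollary}\label{cor: main}
The integer $n$ kills each of the groups listed in Theorem \ref{thm: A}.
\end{corollary}

\begin{proof}
For $H^i(K^\bullet(\m))$, take $S=R$ in Proposition \ref{prop: main}.

For the other groups, take the ring $S=R[[z]]/(dz)$ of the universal cocycle $z$. We obtain $s\in K^{i-1}(\m_S)$ with $ds=nz$. Let $s_0\in K^{i-1}(\m)$ be the image of $s$ under the augmentation $z\mapsto0$. Then $ds_0=0$, so after replacing $s$ by $s-s_0$ we may assume that the coordinates of $s$ are power series in $z$ without constant term. Such series can be evaluated at any cocycle in $K^i(N)$, where $N$ is a nilpotent $R$-algebra or $N=tR[[t]]$. Thus $n$ kills $H^i(K^\bullet(N))$ for all these $N$.

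Giving $N=J$ the zero multiplication yields ii. The Cartier module $M(K)$ is a functorial direct summand of the group of curves $K(tR[[t]])$, which yields iii.
\end{proof}

\subsection{Optimality}

The next proposition shows that the two torsion lengths really contribute their sum, and not just their maximum.

\begin{proposition}\label{prop: optimal}
For all $a,b\ge0$ there are a complete discrete valuation ring $R$ and a complex $K^{i-1}\to K^i\to K^{i+1}$ over $R$ with the following properties: $H^i(M(K^\bullet_\kb))$ has finite length, $(\ell_i,\ell_{i+1})=(a,b)$, and $H^i(K^\bullet(\m))$ contains an element of order $p^{a+b}$.
\end{proposition}

\begin{proof}
Let $R=\Z_p[\zeta]$, where $\zeta$ is a primitive $p^b$th root of unity. If $b=0$, take the complex $\Gm\xrightarrow{p^a}\Gm\to0$. If $a=0$, take $0\to\Gm\xrightarrow{p^b}\Gm$. From now on suppose $a,b\ge1$.

Let $\breve R$ be the completed maximal unramified extension of $R$, with Frobenius $\sigma$. Twisting $\Gm^2$ by the unramified representation in which $\sigma$ acts through an elementary unipotent matrix gives an extension $0\to\Gm\to G\to\Gm\to0$ of formal Lie groups over $R$. It splits over $\breve R$, and
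\[
G(\m)=\{(u,w)\in(1+\m\breve R)^2\mid \sigma(w)=w,\ \sigma(u)=wu\}.
\]
Consider the complex
\[
\Gm\to G\to\Gm,\qquad v\mapsto(v^{p^a},1),\qquad (u,w)\mapsto w^{p^b}.
\]
Over $\kb$ it is the direct sum of the two complexes above. Hence $H^i(M(K^\bullet_\kb))$ has finite length and $(\ell_i,\ell_{i+1})=(a,b)$.

The map $u\mapsto\sigma(u)/u$ is surjective on $1+\m\breve R$, by successive approximation. So there is a cocycle $z=(u,\zeta)\in G(\m)$. Suppose that $p^{a+b-1}z=(v^{p^a},1)$ with $v\in1+\m$. Then $u^{p^{b-1}}/v$ is a $p$-power root of unity in $\breve R$. It lies in $R$, because $\Q_p(\mu_{p^\infty})$ is totally ramified over $\Q_p$. Thus $\sigma$ fixes $u^{p^{b-1}}$. But $\sigma$ multiplies this element by $\zeta^{p^{b-1}}\ne1$, a contradiction. By Proposition \ref{prop: main}, the class of $z$ has order exactly $p^{a+b}$.
\end{proof}

Corollary \ref{cor: main} and Proposition \ref{prop: optimal} together prove Theorem \ref{thm: A}.

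\section{Witt vector cohomology and deformations}\label{sec: geometry}

\subsection{Finite-dimensional models}

The terms of a \v Cech complex are formal groups of infinite dimension. To apply Theorem \ref{thm: A}, we replace them by formal Lie groups using the following theorem of Kothari and Mundinger. They state it for $p$-nilpotent rings. Since we also need it in characteristic zero, we recall their argument in the case at hand.

\begin{theorem}[{\cite[Theorem 3.4.3]{KM26}}]\label{thm: KM}
Let $M^\bullet$ be a bounded complex of $V$-reduced $\E_R$-modules such that $M^\bullet/V$ is a perfect complex of $R$-modules. Then $M^\bullet$ is isomorphic in $D(\E_R)$ to $M(K^\bullet)$ for a bounded complex $K^\bullet$ of formal Lie groups.
\end{theorem}

\begin{proof}
After a shift, $M^\bullet$ lies in degrees $\le0$, and $M^\bullet/V$ has tor-amplitude in $[a,0]$ for some $a\le0$. We construct $K^\bullet$ in degrees $\le0$ by induction on $-a$.

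If $a=0$, then each $M^\bullet/V^r$ has cohomology only in degree $0$. Passing to the limit shows that $M^\bullet$ is quasi-isomorphic to $H^0(M^\bullet)$, and that this module is $V$-reduced and finite free modulo $V$. It is therefore the Cartier module of a formal Lie group.

Suppose $a<0$. Choose $x_1,\dots,x_r\in M^0$ generating $H^0(M^\bullet/V)$. Successive approximation in the complete modules $M^0$ and $M^{-1}$ gives $c_{hmj}\in R$ and $f_h\in M^{-1}$ with
\[
Fx_h-\sum_{m\ge0}\sum_jV^m[c_{hmj}]x_j=df_h.
\]
Define $\varphi\colon\E_R^r\to\E_R^r$ by $\varphi(e_h)=Fe_h-\sum_{m,j}V^m[c_{hmj}]e_j$. By \cite[Theorem 4.39]{Zin84}, $\varphi$ is injective and its cokernel is $M(L)$ for a formal Lie group $L$ of dimension $r$. The $f_h$ and $x_h$ define a map of complexes $[\E_R^r\xrightarrow{\varphi}\E_R^r]\to M^\bullet$.

The fiber $Y^\bullet$ of this map is a bounded complex of $V$-reduced modules in degrees $\le1$, and $Y^\bullet/V$ is perfect with tor-amplitude in $[a+1,0]$. The map $Y^0\to Y^1$ is surjective modulo $V$. It is thus surjective, with $V$-reduced kernel, and the inductive hypothesis applies to $\tau^{\le0}Y^\bullet\simeq Y^\bullet$. We get $Y^\bullet\simeq M(K'^\bullet)$ with $K'^\bullet$ in degrees $\le0$. The resulting map $M(K'^\bullet)\to M(L)$ in $D(\E_R)$ is a map of complexes, since its target is a module in degree $0$. The cone of the corresponding map $K'^\bullet\to L$ is the required complex.
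\end{proof}

For a formal group $C$ over $R$, write $C(\m)=\varprojlim_rC(\m/\m^r)$.

\begin{corollary}\label{cor: model}
Let $C^\bullet$ be a bounded complex of formal groups over $R$ such that $\Lie C^\bullet$ is perfect. There is a bounded complex $K^\bullet$ of formal Lie groups with quasi-isomorphisms
\[
\Lie K^\bullet\simeq\Lie C^\bullet,\qquad
K^\bullet(\m)\simeq C^\bullet(\m),\qquad
M(K^\bullet_\kb)\simeq M(C^\bullet_\kb),
\]
the last of which is $\E_\kb$-linear.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm: KM} to $M(C^\bullet)$. Choose a bounded above complex $\mathcal F^\bullet$ of free $\E_R$-modules with quasi-isomorphisms to both $M(K^\bullet)$ and $M(C^\bullet)$. Let $P^j$ be the direct sum of copies of $\What$ indexed by a basis of $\mathcal F^j$. For every formal group $C$ we have $\Hom(P^j,C)=\Hom_{\E_R}(\mathcal F^j,M(C))$. So the $P^j$ form a complex, with maps
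\[
K^\bullet\leftarrow P^\bullet\to C^\bullet.
\]
We have $\Lie P^\bullet=\mathcal F^\bullet/V$, and $V$ is injective on all the modules involved. Hence both maps induce quasi-isomorphisms on Lie algebras.

The Lie complexes are bounded above and termwise flat. The two maps therefore remain quasi-isomorphisms after tensoring with any $R$-module, that is, on points with values in any algebra with zero multiplication. Formal groups are exact functors, so the same holds on points with values in $\m/\m^r$. The transition maps in $r$ are surjective, so it also holds in the limit.

Finally, the two maps induce quasi-isomorphisms on Lie algebras over $\kb$. The induced maps of Cartier modules over $\kb$ are then quasi-isomorphisms modulo $V$, hence modulo every $V^r$, and hence in the limit.
\end{proof}

\subsection{Lifting line bundles}

\begin{proof}[Proof of Theorem \ref{thm: C}]
Choose a finite affine open cover of $\fX$, and let $\mathcal A^j$ be the product of the rings of functions on its $(j+1)$-fold intersections. Each $\mathcal A^j$ is noetherian, $\m$-adically complete and flat over $R$. The functors
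\[
C^j(N)=1+N\otimes_R\mathcal A^j
\]
are therefore formal groups over $R$, and the alternating \v Cech differential makes them a bounded complex $C^\bullet$. We identify the three complexes appearing in Corollary \ref{cor: model}.

The complex $\Lie C^\bullet$ is the \v Cech complex of $\cO_\fX$. It is a bounded complex of flat modules, and its cohomology is finitely generated by properness \cite[3.4.2]{EGA3}. So it is perfect.

Next, $C^j(\m)=1+\m\mathcal A^j$. The sheaf $1+\m\cO_\fX$ is complete for a filtration with coherent graded pieces, so it has no higher cohomology on affine opens. Hence $C^\bullet(\m)$ computes $H^*(\fX,1+\m\cO_\fX)$.

Finally, the group of $p$-typical curves of $\Gm$ over a ring is its group of Witt vectors, with the usual $V$. Thus $M(C^j_\kb)=W(\mathcal A^j\otimes_R\kb)$, and $M(C^\bullet_\kb)$ computes $H^*(X_\kb,W\cO)$.

Let $K^\bullet$ be given by Corollary \ref{cor: model}. Its torsion lengths are the numbers $\ell_j$ of Theorem \ref{thm: C}, which are therefore finite. Theorem \ref{thm: A} now gives i.

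For ii, use the exact sequence
\[
\Pic(\fX)\to\Pic(X)\to H^2(\fX,1+\m\cO_\fX).
\]
The last group is killed by $n$, so $L^{\otimes n}$ extends to $\fX$. If $X$ is projective, take $L$ ample. Then $\fX$ is the completion of a projective $R$-scheme by Grothendieck's algebraization theorem \cite[5.4.5]{EGA3}.
\end{proof}

\begin{example}\label{ex: surfaces}
Let $X$ be a nonclassical Enriques surface over an algebraically closed field of characteristic $2$. Then $H^2(X,\cO_X)\ne0$, but $H^2(X,W\cO)$ has length one \cite[II.7.3]{Ill79}. So $(\ell_2,\ell_3)=(1,0)$, and we recover the fact that squares of line bundles extend to all deformations of $X$.

The hypothesis of finite length cannot be weakened to the hypothesis that $H^2(X,W\cO)$ is killed by a power of $p$. For a supersingular K3 surface this module is $k[[V]]$, which is killed by $p$ \cite[II.7.2]{Ill79}. Yet no nontrivial line bundle extends to the universal deformation \cite{Del81}.
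\end{example}

\subsection{The Picard scheme}

In degree one, the exponent of Theorem \ref{thm: C} is the order of a familiar group scheme.

\begin{corollary}
Let $\fX$ be a proper flat $\m$-adic formal scheme over $R$ whose special fiber $X$ satisfies $H^0(X,\cO_X)=k$. If $\Pic^0_{X/k}$ is finite of order $n$, then the kernel of $\Pic(\fX)\to\Pic(X)$ is killed by $n$.
\end{corollary}

\begin{proof}
Let $K^\bullet$ be as in the proof of Theorem \ref{thm: C}. The map $H^0(X_\kb,W\cO)\to H^0(X_\kb,\cO)=\kb$ is surjective. So $V$ is injective on $H^1(X_\kb,W\cO)$, and $\ell_1=0$. By Lemma \ref{lem: factorization}, the map $K^0_\kb\to B^1$ is formally smooth.

For a finite nilpotent $\kb$-algebra $N$, the proof of Corollary \ref{cor: model} gives $K^\bullet(N)\simeq C^\bullet(N)$, functorially in $N$. Therefore
\[
\widehat{\Pic}_{X_\kb}(N)=H^1(K^\bullet(N))=\ker\bigl(K^1_\kb/B^1\to K^2_\kb\bigr)(N).
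\]
This kernel is finite by hypothesis and contains the formal Lie group $A^1/B^1$. Hence $A^1=B^1$. By Lemmas \ref{lem: factorization} and \ref{lem: finite length}, the kernel has order $p^{\ell_2}$, and $H^1(X_\kb,W\cO)$ has finite length. So $n=p^{\ell_1+\ell_2}$, and Theorem \ref{thm: C} shows that $n$ kills $H^1(\fX,1+\m\cO_\fX)$. This group surjects onto the kernel of $\Pic(\fX)\to\Pic(X)$.
\end{proof}

\end{document}
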